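# A chain-rule proof of the non-exempt disparity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta, Venkatesh, Mardziel, Datta and Grover defined a measure of the disparity in a model's output that its critical features cannot explain. Their main theorem says that this measure has six desirable properties. We derive all six from three one-line estimates of a single conditional mutual information, using only the chain rule and non-negativity. No result about unique information or partial information decomposition is assumed. The main shortcut is that the exempt disparity never exceeds the total disparity of the critical features themselves. The proof also covers dependent and continuous latent variables.

## 1. The theorem

We use the model of [1], writing $U,Y,C$ for its $U_X,\hat Y,X_c$.

The protected attribute $Z$ is independent of a tuple $U=(U_1,\dots,U_n)$ of latent variables. The feature tuple $X$ is a function of $(Z,U)$. The output $Y$ is a function of $X$, so $Y=h(Z,U)$. A sub-tuple $C$ of $X$ is declared *critical*. The empty tuple $\varnothing$ is treated as a constant. Alphabets may be taken finite on a first reading; Section 5 explains why the same proof works in general.

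The *unique information* of Bertschinger, Rauh, Olbrich, Jost and Ay [2] is
$$
\operatorname{Uni}(S:A\mid C)=\inf_Q I_Q(S;A\mid C).
$$
Here $Q$ ranges over the *feasible* laws of $(S,A,C)$: those under which $(S,A)$ and $(S,C)$ each have their true law. For finite alphabets the infimum is a minimum.

A *split* divides $U$ into complementary sub-tuples $U_a,U_b$, either of which may be empty. The *total disparity* and the *non-exempt disparity* are
$$
T=I(Z;Y,U),\qquad 
M(C)=\min_{\text{splits}}\operatorname{Uni}\big((Z,U_a):(Y,U_b)\mid C\big).
$$
The difference $T-M(C)$ is the *exempt disparity*.

**Theorem 1** ([1, Theorem 1]). *The measure $M$ has the following properties.*

- **P1 (zero influence).** $M(C)=0$ if $Z$ has no counterfactual influence on $Y$. This hypothesis may be given in either of two forms: $T=0$, or $\mathbb E|h(Z,U)-h(\tilde Z,U)|=0$, where $\tilde Z$ is a copy of $Z$ independent of $(Z,U)$.
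- **P2 (visible disparity).** If $\operatorname{Uni}(Z:Y\mid C)>0$, then $M(C)>0$.
- **P3 (masked disparity).** (i) Suppose $Z,U$ are independent fair bits, $X=(Z,U)$, $Y=Z\oplus U$, and the feature $Z$ is not critical. Then $M(C)>0$. (ii) In any model, if $(Z,U_a)-C-(Y,U_b)$ is a Markov chain for some split, then $M(C)=0$.
- **P4 (no exemptions).** $M(\varnothing)=T$.
- **P5 (more exemptions).** $M(C,D)\le M(C)$ for any further feature $D$.
- **P6 (complete exemption).** $M(X)=0$.

## 2. Previous work and what is new

To my knowledge, the simplest previous proof is the original one [1, Appendices B and C]. The earlier conference paper [6] treats a different measure.

The original proof takes the properties one at a time. It relies on the non-negativity of the partial information decomposition from [2], and on five lemmas:

- a conditional data-processing inequality;
- three monotonicity properties of unique information, taken from Banerjee, Olbrich, Jost and Rauh [3];
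- a zero-synergy lemma for deterministic functions.

It also needs a case analysis for P3(i) and a separate entropy computation for P4.

This paper makes three contributions.

1. **A shorter, self-contained proof of Theorem 1.** It uses one auxiliary random variable and has no case analysis over splits.
2. **A bound on the exempt disparity,** which does not appear in [1]:
$$
0\le T-M(C)\le I(Z;C,U).
$$
The upper bound takes one line to prove. It replaces the zero-synergy lemma, the case analysis and the entropy computation.
3. **Weaker hypotheses.** The $U_i$ need not be mutually independent or discrete. The proof of P4 in [1] uses both assumptions.

Section 6 proves the other two theorems of [1] with the same tools.

## 3. The proof

Conditional mutual information is symmetric and non-negative, and it vanishes under conditional independence. It obeys the chain rule
$$
I(E,F;G\mid K)=I(F;G\mid K)+I(E;G\mid F,K).
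$$
Hence it cannot increase when a variable on either side of the semicolon is **deleted** or **moved behind the bar**.

**Lemma.** *For arbitrary jointly distributed $Z,U,Y,C,D$:*

- **(a)** $M(C)\le I(Z,U_a;Y,U_b\mid C)$ *for every split;*
- **(b)** $M(C)\ge \operatorname{Uni}(Z:Y\mid C)$;
- **(c)** $M(C)\ge M(C,D)$;
- **(d)** $M(C)+I(Z;C,U)\ge T$.

*Proof.* Part (a) holds because the true law is feasible.

For the rest, fix a split, put $S=(Z,U_a)$, and fix a feasible law $Q$ for $\operatorname{Uni}(S:(Y,U_b)\mid C)$. Feed the true pair $(S,C)$ into the channel $Q(\,\cdot\mid s,c)$, using fresh randomness, and call the output $A'=(Y',U_b')$. Then $(S,A',C)$ has law $Q$, and
$$
(Z,U_a,Y',U_b')\overset{d}{=}(Z,U_a,Y,U_b),\qquad I(D;A'\mid S,C)=0. \tag{1}
$$
By definition, $M(C)$ is the infimum of $J=I(S;A'\mid C)$ over all these choices. Now
$$
J\ \ge\ I(Z;Y'\mid C)\ \ge\ \operatorname{Uni}(Z:Y\mid C), \tag{2}
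$$
$$
J\ =\ I(S,D;A'\mid C)\ \ge\ I(S;A'\mid C,D)\ \ge\ M(C,D), \tag{3}
$$
$$
J+I(Z;C,U)\ \ge\ I(Z;A'\mid C,U_a)+I(Z;C,U_a)\ =\ I(Z;A',U_a,C)\ \ge\ T. \tag{4}
$$
In each line, the first inequality deletes variables or moves them behind the bar. The two equalities are the chain rule, combined in (3) with the second part of (1).

The last inequality in each line comes from the first part of (1). In (2) and (3), it says that the laws of $(Z,Y',C)$ and $(S,A',(C,D))$ are feasible. In (4), deleting $C$ leaves $I(Z;A',U_a)=I(Z;Y,U)=T$.

Taking the infimum of $J$ gives (b), (c) and (d). ∎

*Proof of Theorem 1.* Apply (c), and then (a) with $U_a=\varnothing$, to get
$$
M(C)\le M(\varnothing)\le T. \tag{5}
$$
If $C$ is a function of $U$, then $I(Z;C,U)=I(Z;U)=0$. So (d) and (5) give
$$
M(C)=T\quad\text{whenever $C$ is a function of $U$.} \tag{6}
$$

**P1.** If $T=0$, use (5). Under the other form of the hypothesis, $(Y,U)=(h(\tilde Z,U),U)$ almost surely. This pair is independent of $Z$, so again $T=0$.

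**P2** follows from (b).

**P3.** In (i), $C$ is $\varnothing$ or $U$, so (6) gives $M(C)=I(Z;Z\oplus U,U)=1$ bit. Part (ii) follows from (a).

**P4** is (6) with $C=\varnothing$.

**P5** is (c).

**P6.** Part (a) with $U_a=U$ gives $M(X)\le I(Z,U;Y\mid X)=0$, since $Y$ is a function of $X$. ∎

## 4. Comparison and credit

| Property | Proof in [1] | Proof here |
|---|---|---|
| P1 | Non-negativity of redundant information, quoted | (a) and (c) |
| P2 | Two monotonicity lemmas, each with its own construction, and a data-processing lemma (Lemmas 7, 9, 10) | Line (2) |
| P3(i) | Three cases, using a bound on redundant information, the zero-synergy lemma (Lemma 14), and P4 | Line (4) |
| P4 | An eight-step entropy computation using mutual independence | Line (4) again, with (a) |
| P5 | A third monotonicity lemma (Lemma 11), quoted without proof | Line (3) |
| P3(ii), P6 | The true law is feasible | The same |

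Lines (2) and (3) use known ideas. Line (2) merges the two data-processing arguments of [1, 3] into one step. Line (3) is the side-information argument in the appendix of Rauh, Banerjee, Olbrich and Jost [4], for an inequality that goes back to [5]. Generating $A'$ from the true $(S,C)$ lets one construction serve all three lines.

Line (4) is where the route differs from [1]. It is a conditional relative of the familiar bound
$$
\operatorname{Uni}(S:A\mid C)\ge I(S;A)-I(S;C)
$$
from [2]. Applied directly, that bound is too weak: in P3(i) with $C=U_a=U$, it gives $0$. The remedy is to move $U_a$ behind the bar first. In secret-key agreement this step corresponds to announcing $U_a$ publicly, an operation studied for unique information in [3].

Its use here is that it reunites $U_a$ with $U_b$, so the resulting lower bound does not depend on the split. No minimization has to be solved, and P3(i) and P4 become two instances of the single statement (6).

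## 5. What else the proof gives

**A limit on exemption.** When $T<\infty$, (d) and (5) give
$$
0\le T-M(C)\le I(Z;C,U).
$$
The right side is the total disparity of $C$, regarded as an output. In particular, *counterfactually fair critical features exempt nothing*. The upper bound is also attained when $Y=C$, since then $M(C)=0$ by (a).

For instance, Canonical Example 2 of [1] has $C=U_1$ and $Y=Z+U_1+U_2$, with independent fair bits. There the value $M(C)=1$ is found by evaluating all four splits. It follows at once from (6).

**Dependent latent variables.** The proof never uses independence among the $U_i$.

**General alphabets.** Let the variables take values in standard Borel spaces. The channel $Q(\,\cdot\mid s,c)$ then exists as a regular conditional distribution. The facts listed at the start of Section 3 hold with values in $[0,\infty]$; see [7] and [8, Chapter 3]. Section 3 subtracts no information quantities and does not assume that an infimum is attained. It therefore applies word for word. This covers, for example, the Gaussian latent variables in the simulations of [1].

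**More general splits.** Replace the splits by any fixed family of pairs $(U_a,U_b)$ of functions of $U$ such that

- each pair jointly determines $U$, and
- the family contains $(\varnothing,U)$ and $(U,\varnothing)$.

Take the infimum over this family in the definition of $M$. The proof is unchanged, because it uses no other property of splits.

This covers the variant proposed without proof in [1, Section VIII]. That variant takes independent functions $U_a,U_b$ of $U$ with $H(U_a)+H(U_b)=H(U)$. For finite alphabets these conditions give $H(U\mid U_a,U_b)=0$, as required.

## 6. The two companion theorems

Nothing in this section is needed for Theorem 1.

The original proof of the next result also quotes the triangle inequality for unique information from [4]. One more chain-rule computation replaces it.

**Theorem 2** ([1, Theorem 2]). *Assume $T<\infty$, and let $V=\operatorname{Uni}(Z:Y\mid C)$. The four numbers*
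$$
V,\qquad I(Z;Y)-V,\qquad M(C)-V,\qquad T-I(Z;Y)-M(C)+V,
$$
*whose sum is $T$, are all non-negative.*

*Proof.* The first is non-negative by definition, and the third by (b). Inequality (5) holds for arbitrary joint laws, so we may apply it with $U$ empty. It then reads $V\le I(Z;Y)$, which settles the second.

Since $T-I(Z;Y)=I(Z;U\mid Y)$, it remains to show that
$$
M(C)\le V+I(Z;U\mid Y).
$$
Let $(Z,Y',C)$ have any law feasible for $V$. Feed $(Z,Y')$ into the true channel $P_{U\mid Z,Y}$, using fresh randomness, and call the output $U'$. Then $(Z,Y',U')\overset d=(Z,Y,U)$ and $I(C;U'\mid Z,Y')=0$. Using the split with $U_a=\varnothing$,
$$
\begin{aligned}
M(C)\le I(Z;Y',U'\mid C)&=I(Z;Y'\mid C)+I(Z;U'\mid Y',C)\\
&\le I(Z;Y'\mid C)+I(Z,C;U'\mid Y')\\
&=I(Z;Y'\mid C)+I(Z;U\mid Y).
\end{aligned}
$$
Take the infimum over the feasible laws. ∎

A measure is *observational* if, for a given choice of critical features, it depends only on the law of $(Z,X,Y)$. The last theorem already has a short proof in [1]. For completeness, here is a one-feature version of that argument.

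**Theorem 3** ([1, Theorem 3]). *No observational measure satisfies P1–P6. Indeed, none satisfies P4.*

*Proof.* Let $Z,U$ be independent fair bits and let $C=\varnothing$. The models $Y=X=U$ and $Y=X=Z\oplus U$ give the same law of $(Z,X,Y)$. But P4 requires the value $0$ for the first and $1$ for the second. ∎
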